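# The orbit method for nilpotent super Lie groups by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salmasian proved that the irreducible unitary representations of a nilpotent super Lie group, up to parity change, correspond to the nonnegative coadjoint orbits of its even part. We give a short proof. By repeatedly completing the square, we turn the odd operators of an irreducible representation into Clifford generators that commute with the even group. The representation is therefore determined by its restriction to that group. An elementary positivity lemma then shows which restrictions occur.

## 1. Introduction

### 1.1. Definitions

Let $\mathfrak n=\mathfrak n_0\oplus\mathfrak n_1$ be a finite-dimensional real nilpotent Lie superalgebra. Let $N$ be the connected, simply connected Lie group with Lie algebra $\mathfrak n_0$. It acts on $\mathfrak n$ by unipotent automorphisms $X\mapsto gX$. For $\lambda\in\mathfrak n_0^*$ and $X\in\mathfrak n_1$, put
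$$Q_\lambda(X)=\tfrac12\lambda([X,X]),\qquad \mathfrak n_0^+=\{\lambda\in\mathfrak n_0^*: Q_\lambda\ge0\}.$$
The set $\mathfrak n_0^+$ is a union of coadjoint orbits.

We use the definitions of [CCTV, S]. A *unitary representation* $(\pi,\rho,\mathcal H)$ of $(N,\mathfrak n)$ consists of:

- a unitary representation $\pi$ of $N$ by even operators on a $\mathbb Z_2$-graded Hilbert space $\mathcal H$, with space of smooth vectors $\mathcal H^\infty$;
- a real-linear map $\rho$ from $\mathfrak n_1$ to the odd symmetric operators $\mathcal H^\infty\to\mathcal H^\infty$, such that
$$\pi(g)\rho(X)\pi(g)^{-1}=\rho(gX),\qquad 2\rho(X)^2=-i\,d\pi([X,X]).\tag{1}$$

The second identity is equivalent to the usual anticommutation relation. A closed graded subspace $\mathcal L$ is *invariant* if $\pi(N)$ preserves $\mathcal L$ and $\rho(\mathfrak n_1)$ preserves $\mathcal L\cap\mathcal H^\infty$. A nonzero representation is *irreducible* if its only invariant subspaces are $0$ and $\mathcal H$. *Equivalences* are even unitary maps that intertwine both $\pi$ and $\rho$. *Parity change* exchanges $\mathcal H_0$ and $\mathcal H_1$.

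### 1.2. Classical facts used

Besides Engel's theorem and basic operator theory, we use two textbook results. Both are also used in [S], and the first is needed to state the theorem.

**Kirillov's theorem for ordinary groups** ([K]; [CG, Theorems 1.3.3 and 2.2.1–2.2.4]). Every $\lambda\in\mathfrak n_0^*$ has a *polarization*: a subalgebra $\mathfrak m\subseteq\mathfrak n_0$ that is a maximal isotropic subspace for $\lambda([\cdot,\cdot])$. Put $M=\exp\mathfrak m$ and $\chi_\lambda(\exp Y)=e^{i\lambda(Y)}$ for $Y\in\mathfrak m$. Let $\sigma_\lambda$ be the action of $N$ by right translation on
$$\mathcal K_\lambda=\Big\{f:N\to\mathbb C\ \Big|\ f(mg)=\chi_\lambda(m)f(g)\ \ (m\in M),\ \ \int_{M\backslash N}|f|^2<\infty\Big\}.$$
Then $\sigma_\lambda$ is irreducible, and its class does not depend on $\mathfrak m$. The map $\lambda\mapsto\sigma_\lambda$ induces a bijection from $\mathfrak n_0^*/N$ onto the unitary dual of $N$.

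We call $f\in\mathcal K_\lambda$ a *test function* if it is smooth and compactly supported modulo $M$. Test functions are smooth vectors and are dense.

**Clifford modules** ([LM, Chapter I, §5]). Let $Q$ be a nonnegative quadratic form of rank $r$ on a finite-dimensional real vector space. A *Clifford module* for $Q$ is a graded Hilbert space $S$ with a linear family of bounded odd self-adjoint operators $\gamma(X)$ satisfying $\gamma(X)^2=Q(X)$. Note that $\gamma$ vanishes on the radical of $Q$. Up to equivalence and parity change there is exactly one irreducible Clifford module. It has dimension $2^{\lceil r/2\rceil}$, and it is equivalent to its parity change exactly when $r$ is odd.

### 1.3. The theorem

**Theorem.**

**(a)** *Every irreducible unitary representation of $(N,\mathfrak n)$ restricts on $N$ to a finite multiple of some $\sigma_\lambda$. Assigning to it the orbit of $\lambda$ gives a bijection*
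$$\left\{\begin{array}{c}\text{irreducible unitary representations of }(N,\mathfrak n)\\ \text{up to equivalence and parity change}\end{array}\right\}\longrightarrow\ \mathfrak n_0^+/N.$$

**(b)** *Let $\lambda\in\mathfrak n_0^+$, let $\mathfrak m$ be any polarization at $\lambda$, and let $(\gamma,S)$ be an irreducible Clifford module for $Q_\lambda$. Then $[\mathfrak n_1,\mathfrak n_1]\subseteq\mathfrak m$. The representation attached to the orbit of $\lambda$ acts on the space $\mathcal K_\lambda\otimes S$ of $S$-valued functions by*
$$(\pi(h)f)(g)=f(gh),\qquad(\rho(X)f)(g)=\gamma(gX)f(g).\tag{2}$$
*With $r=\operatorname{rank}Q_\lambda$, it contains $\sigma_\lambda$ with multiplicity $2^{\lceil r/2\rceil}$. It is equivalent to its parity change exactly when $r$ is odd.*

Part (a) is Salmasian's main theorem [S, Theorem 6.16]. Part (b) yields his theorems on induction from polarizing systems, as we check in §5.

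### 1.4. Previous work and what is new

The proof in [S] reruns Kirillov's induction in the super setting. It uses:

- reduced forms, a super version of Kirillov's lemma, and induction in stages;
- a codimension-one induction theorem, for which the unbounded odd operators must be decomposed fibre by fibre (§5.1);
- three inductions on $\dim\mathfrak n$, each with three cases, proving exhaustion, irreducibility and independence of the polarization;
- six lemmas producing one polarization that contains $[\mathfrak n_1,\mathfrak n_1]$ (§6.3).

This is the only complete published proof I know. The exposition [NS, §8] sketches it and refers to [S] for the details. The paper [S] mentions unpublished results of Duflo. It also notes that slightly different proofs follow from the triviality of the action of $[\mathfrak n_1,[\mathfrak n_1,\mathfrak n_1]]$.

The contribution of this note is a proof that uses none of the steps listed above and no result of [S]. Uniqueness comes from one algebraic recursion, carried out inside the given representation (Lemma 2). Existence comes from a positivity lemma about the ordinary group $N$ (Lemma 4).

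The proof also gives two statements not in [S]. First, *every* polarization at a point of $\mathfrak n_0^+$ contains $[\mathfrak n_1,\mathfrak n_1]$. Second, the uniqueness half does not require the even group to be nilpotent (see the end of §2).

Lemma 2 has algebraic precedents, which we do not use. Bell and Musson [BM] showed that primitive quotients of the enveloping algebra of a nilpotent Lie superalgebra are tensor products of Clifford and Weyl algebras. Letzter [L] matched the graded primitive ideals with those of the even part. Herscovich [H] constructed the corresponding Dixmier map.

## 2. The even group determines the representation

An *intertwiner* of $(\pi,\rho,\mathcal H)$ is a bounded even operator $E$ that commutes with $\pi(N)$, hence preserves $\mathcal H^\infty$, and commutes with every $\rho(X)$. The last condition reads
$$\langle E\rho(X)v,w\rangle=\langle Ev,\rho(X)w\rangle\qquad(v,w\in\mathcal H^\infty).$$
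It is preserved by adjoints and weak limits, so the intertwiners form a von Neumann algebra.

The orthogonal projection $P$ onto an invariant subspace is an intertwiner. Indeed, $\rho(X)P=P\rho(X)P$ is symmetric, and so equals $P\rho(X)$. Conversely, the range of an intertwining projection is invariant. This gives Schur's lemma: *a nonzero representation is irreducible if and only if all its intertwiners are scalars.*

The standard device of projecting onto a graph, due to von Neumann, extends this to unbounded operators.

**Lemma 1.** *Let $(\pi,\rho,\mathcal H)$ be irreducible. An even symmetric operator $D:\mathcal H^\infty\to\mathcal H^\infty$ that commutes with $\pi(N)$ and $\rho(\mathfrak n_1)$ is a scalar.*

*Proof.* Let $\Gamma\subseteq\mathcal H\oplus\mathcal H$ be the closure of the graph of $D$. Since $D$ is symmetric, $\Gamma$ is still a graph. Its smooth vectors are therefore exactly the pairs $(v,Dv)$ with $v\in\mathcal H^\infty$. So $\Gamma$ is invariant, and the orthogonal projection $P$ onto $\Gamma$ is an intertwiner of $\mathcal H\oplus\mathcal H$.

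By Schur's lemma the four entries of $P$ are scalars. Write $P(v,0)=(\alpha v,\beta v)$. Then $\alpha Dv=\beta v$ for all smooth $v$. If $\alpha=0$, then $\beta=0$, so $(v,0)$ is orthogonal to $(v,Dv)$. This is false for $v\ne0$. Hence $D=\beta/\alpha$. ∎

Let $U$ be the complex enveloping algebra of $\mathfrak n_0$, and let $I=\ker d\pi\subseteq U$. We identify $\mathcal A=U/I$ with the algebra $d\pi(U)$ of operators on $\mathcal H^\infty$. We need one observation.

$(*)$ *A symmetric operator $T:\mathcal H^\infty\to\mathcal H^\infty$ that commutes with $\pi(N)$ commutes with $\mathcal A$.*

To see this, differentiate $\langle\pi(g)Tv,w\rangle=\langle\pi(g)v,Tw\rangle$ at $g=1$.

**Lemma 2 (completing the square).** *Let $(\pi,\rho,\mathcal H)$ be irreducible. There are pairwise anticommuting odd self-adjoint unitaries $c_1,\dots,c_r$ that commute with $\pi(N)$, and maps $a_1,\dots,a_r:\mathfrak n_1\to U/I$, such that*
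$$\rho(X)=\sum_{j=1}^r a_j(X)\,c_j.\tag{3}$$
*The number $r\ge0$ and the maps $a_j$ can be chosen to depend only on the ideal $I$.*

*Proof.* We construct the $c_j$ and $a_j$ one at a time. After $k$ steps we will have
$$\rho(X)=\sum_{j\le k}a_j(X)c_j+\rho_k(X),$$
where the remainder has three properties:

1. $\rho_k$ is an $N$-equivariant linear map from $\mathfrak n_1$ to the odd symmetric operators on $\mathcal H^\infty$;
2. every $\rho_k(X)$ anticommutes with $c_1,\dots,c_k$;
3. $q_k(X):=\rho_k(X)^2$ lies in $\mathcal A$.

Start with $\rho_0=\rho$. If $\rho_k=0$, stop. Otherwise Engel's theorem gives $V\in\mathfrak n_1$ whose class in $\mathfrak n_1/\ker\rho_k$ is nonzero and fixed by $N$. Then $T=\rho_k(V)$ is nonzero and commutes with $\pi(N)$. By $(*)$ it commutes with $\mathcal A$.

*The operator $T^2$ is a scalar.* Fix $X\in\mathfrak n_1$ and write $R=\rho_k(X)$. Then
$$TR+RT=q_k(X+V)-q_k(X)-q_k(V)\in\mathcal A.$$
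Hence
$$T^2R-RT^2=T(TR+RT)-(TR+RT)T=0.$$
Also $T^2$ commutes with $a_j(X)$ and $c_j$ for $j\le k$. So $T^2$ commutes with $\rho(X)$, and it is a scalar by Lemma 1. Since $T$ is symmetric and nonzero, $T^2=t^2$ with $t>0$.

Thus $c=T/t$ extends to an odd self-adjoint unitary. It commutes with $\pi(N)$ and $\mathcal A$, and it anticommutes with $c_1,\dots,c_k$.

*Splitting off $c$.* Put
$$c_{k+1}=c,\qquad a_{k+1}(X)=\tfrac12(Rc+cR)\in\mathcal A,\qquad\rho_{k+1}(X)=\tfrac12(R-cRc).$$
Then $a_{k+1}(X)c=\frac12(R+cRc)$, so $R=a_{k+1}(X)c+\rho_{k+1}(X)$. Properties 1 and 2 are immediate from the formula for $\rho_{k+1}$. Adding the squares of the two summands gives
$$a_{k+1}(X)^2+\rho_{k+1}(X)^2=\tfrac12(R^2+cR^2c)=q_k(X),$$
which proves property 3. The kernel of $\rho_{k+1}$ contains both $\ker\rho_k$ and $V$, so the process stops.

*Dependence on $I$.* By symmetry, $\ker\rho_k=\{X:q_k(X)=0\}$. The choice of $V$ involves only this subspace. All other coefficients are computed inside $U/I$ by the rules
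$$q_0(X)=-\tfrac i2[X,X],\qquad t^2=q_k(V),$$
$$a_{k+1}(X)=\frac{q_k(X+V)-q_k(X)-q_k(V)}{2t},\qquad q_{k+1}(X)=q_k(X)-a_{k+1}(X)^2.$$
For two irreducible representations with the same $I$, we may therefore choose the same $V$ at each step. We then obtain the same $r$ and the same $a_j$. ∎

**Proposition 3.** *An irreducible unitary representation of $(N,\mathfrak n)$ restricts on $N$ to a finite multiple of an irreducible representation $\sigma$. It is determined by the class of $\sigma$, up to equivalence and parity change.*

*Proof.* The $c_j$ make $\mathcal H$ a Clifford module for the Euclidean form on $\mathbb R^r$. Together with the grading operator, they generate a finite-dimensional $*$-algebra $\mathcal C$ that commutes with $\pi(N)$. By (3), a bounded operator commuting with $\mathcal C$ and $\pi(N)$ is an intertwiner, hence a scalar.

In particular $\mathcal C$ has trivial centre, so it is a full matrix algebra. Therefore
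$$\mathcal H=\mathcal K\otimes S,\qquad c_j=1\otimes\gamma_j,\qquad\pi=\sigma\otimes1,$$
where $\mathcal K$ is purely even and $S$ is an irreducible Clifford module for $\mathbb R^r$ with generators $\gamma_j$. If a bounded operator $E$ commutes with $\sigma(N)$, then $E\otimes1$ commutes with $\mathcal C$ and $\pi(N)$, so $E$ is a scalar. Thus $\sigma$ is irreducible.

Now $I=\ker d\sigma$, and (3) becomes
$$\rho(X)=\sum_{j=1}^r d\sigma(a_j(X))\otimes\gamma_j\qquad\text{on }\mathcal H^\infty=\mathcal K^\infty\otimes S.$$
By Lemma 2, $\sigma$ determines $r$ and the $a_j$. In turn, $r$ determines $S$ up to equivalence and parity change. ∎

**Remark.** Nilpotency entered this section only through the choice of $V$. So Proposition 3 holds, with the same proof, for every super Lie group $(G,\mathfrak g)$ with $G$ connected and $\mathfrak g_0$ acting nilpotently on $\mathfrak g_1$.

## 3. A positivity lemma

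This section concerns only the ordinary group $N$.

**Lemma 4.** *Let $\mathfrak m$ be a polarization at $\lambda\in\mathfrak n_0^*$, and let $A\in\mathfrak n_0$. The following are equivalent:*

(i) *$\langle-i\,d\sigma_\lambda(A)f,f\rangle\ge0$ for all $f\in\mathcal K_\lambda^\infty$;*

(ii) *$\lambda(gA)\ge0$ for all $g\in N$.*

*If they hold, then $gA\in\mathfrak m$ for all $g\in N$, and $-i\,d\sigma_\lambda(A)$ is multiplication by the function $g\mapsto\lambda(gA)$.*

The equivalence also follows from Wildberger's theorem on moment sets [W]. The implication from (ii) to $A\in\mathfrak m$ also follows from Pukanszky's condition $M\lambda=\lambda+\mathfrak m^\perp$. We give a direct proof.

*Proof.* Suppose first that $gA\in\mathfrak m$ for all $g$. Then
$$f(g\exp tA)=f(\exp(t\,gA)\,g)=e^{it\lambda(gA)}f(g).$$
So $-i\,d\sigma_\lambda(A)$ is multiplication by the continuous function $\lambda(gA)$. Using test functions, we see that (i) and (ii) are equivalent in this case.

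Each of (i) and (ii) is preserved when $A$ is replaced by $gA$. It therefore remains to show that both fail when $A\notin\mathfrak m$.

*Condition (i) fails.* The vector field that $A$ generates on $M\backslash N$ is nonzero at the base point. Choose a real smooth function $\phi$ on $M\backslash N$ with $A\phi>0$ near that point. Choose a nonzero test function $f$ supported where $A\phi>0$. The test functions $f_t=e^{it\phi}f$ satisfy
$$\langle-i\,d\sigma_\lambda(A)f_t,f_t\rangle=\langle-i\,d\sigma_\lambda(A)f,f\rangle+t\int_{M\backslash N}(A\phi)|f|^2.$$
This is negative for $t\ll0$.

*Condition (ii) fails.* Let $W$ be the smallest $\operatorname{ad}\mathfrak m$-stable subspace of $\mathfrak n_0$ containing $\mathfrak m$ and $A$. Engel's theorem, applied to $(W/\mathfrak m)^*$, gives a nonzero $\xi\in W^*$ that vanishes on $\mathfrak m+[\mathfrak m,W]$. By minimality of $W$, we have $\xi(A)\ne0$.

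Since $\mathfrak m$ is maximal isotropic, the functionals $\lambda([Y,\cdot])$ with $Y\in\mathfrak m$ have common kernel $\mathfrak m$. So they are exactly the functionals on $\mathfrak n_0$ that vanish on $\mathfrak m$. Choose $Y\in\mathfrak m$ with $\lambda([Y,\cdot])|_W=\xi$. For $k\ge2$,
$$\lambda((\operatorname{ad}Y)^kA)=\xi((\operatorname{ad}Y)^{k-1}A)=0.$$
Hence $\lambda(\exp(tY)A)=\lambda(A)+t\,\xi(A)$, which is negative for some $t$. ∎

## 4. Proof of the theorem

By Proposition 3 and Kirillov's theorem, the assignment in (a) is a well-defined injection into $\mathfrak n_0^*/N$. If $\pi$ is a multiple of $\sigma_\lambda$, then (1) gives $-i\,d\sigma_\lambda([X,X])\ge0$ for every $X\in\mathfrak n_1$. So $\lambda\in\mathfrak n_0^+$ by Lemma 4.

Now let $\lambda$, $\mathfrak m$ and $(\gamma,S)$ be as in (b). We show that (2) defines an irreducible unitary representation on $\mathcal H=\mathcal K_\lambda\otimes S$. Its restriction to $N$ is $\sigma_\lambda\otimes1$, so this will prove surjectivity.

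**The formulas make sense.** For $X\in\mathfrak n_1$ we have $\lambda(g[X,X])=2Q_\lambda(gX)\ge0$. Lemma 4 gives $[X,X]\in\mathfrak m$. Such elements span $[\mathfrak n_1,\mathfrak n_1]$, so $[\mathfrak n_1,\mathfrak n_1]\subseteq\mathfrak m$.

The group $M$ fixes $\lambda|_{\mathfrak m}$, so it preserves $Q_\lambda$. Its action on the Euclidean space $\mathfrak n_1/\operatorname{rad}Q_\lambda$ is both orthogonal and unipotent, hence trivial. Thus
$$\gamma(mX)=\gamma(X)\quad(m\in M),\qquad[\mathfrak m,\mathfrak n_1]\subseteq\operatorname{rad}Q_\lambda.\tag{4}$$
So (2) defines operators on the space of all measurable $f:N\to S$ with $f(mg)=\chi_\lambda(m)f(g)$.

**The relations (1) hold.** The identity $\pi(h)\rho(X)=\rho(hX)\pi(h)$ is immediate from (2). The operator $2\rho(X)^2$ is multiplication by $\lambda(g[X,X])$. By Lemma 4 it equals $-i\,d\pi([X,X])$ on $\mathcal H^\infty$.

**Smooth vectors are preserved.** We use the resolvent trick of [CCTV, Lemma 2]. Let $b_X$ be multiplication by
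$$g\longmapsto\frac{\gamma(gX)}{1+2Q_\lambda(gX)}.$$
It is bounded because $\|\gamma(gX)\|^2=Q_\lambda(gX)$. On $\mathcal H^\infty$ we have
$$\rho(X)=b_X\bigl(1-i\,d\pi([X,X])\bigr).$$
So for $f\in\mathcal H^\infty$, the map $h\mapsto\rho(X)\pi(h)f$ is smooth from $N$ to $\mathcal H$. Expanding $hX$ in a basis of $\mathfrak n_1$, we see that
$$h\longmapsto\pi(h)\rho(X)f=\rho(hX)\pi(h)f$$
is smooth too. Hence $\rho(X)f\in\mathcal H^\infty$. The operator $\rho(X)$ is odd and symmetric because each $\gamma(gX)$ is.

**The representation is irreducible.** Since $\sigma_\lambda$ is irreducible, every bounded operator commuting with $\pi(N)$ has the form $1\otimes E$ with $E\in\operatorname{End}S$. Such an operator commutes with all $\rho(X)$ if and only if $E$ commutes with all $\gamma(X)$. For the "only if" direction, apply both products to $S$-valued test functions and evaluate at $g=1$.

Taking $E$ even shows that every intertwiner is a scalar, so the representation is irreducible. Taking $E$ odd and unitary shows that the representation is equivalent to its parity change exactly when $S$ is. Finally, the multiplicity of $\sigma_\lambda$ is $\dim S$. This proves (a) and (b). ∎

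## 5. Polarizing systems

We finish by translating the theorem into the language of [S, §6].

A Lie superalgebra $\mathfrak c$ is *of Clifford type* if it is zero, or if $\mathfrak c_0$ is one-dimensional and central and the bracket on $\mathfrak c_1$ is definite. The case $\mathfrak c_1=0$ is allowed. A *polarizing system* at $\lambda$ consists of:

- a polarization $\mathfrak m$ at $\lambda$ such that $\mathfrak p=\mathfrak m\oplus\mathfrak n_1$ is a subalgebra;
- a homomorphism $\Phi$ of $\mathfrak p$ onto an algebra $\mathfrak c$ of Clifford type, with $\mathfrak m\cap\ker\Phi=\mathfrak m\cap\ker\lambda$.

An irreducible unitary representation of the simply connected super Lie group of $\mathfrak c$ is *consistent* with the system if $M$ acts by $\chi_\lambda$ in its pull-back to $(M,\mathfrak p)$.

**Corollary** (cf. [S, Theorems 6.2 and 6.4, Propositions 6.13 and 6.15]).

1. *A polarizing system at $\lambda$ with a consistent representation exists if and only if $\lambda\in\mathfrak n_0^+$.*
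2. *The representations induced from consistent representations are irreducible, and every irreducible unitary representation arises in this way.*
3. *Two of them agree up to equivalence and parity change if and only if their functionals lie in the same orbit. In that case their algebras $\mathfrak c$ are isomorphic.*

*Proof.* By (1), the pull-back of a consistent representation satisfies $\gamma(X)^2=Q_\lambda(X)$. So $Q_\lambda\ge0$, and the pull-back is an irreducible Clifford module for $Q_\lambda$. The induced representation of [CCTV, S] is defined by (2) on test functions. Two symmetric operators on $\mathcal H^\infty$ that agree on a dense subspace are equal. Hence the induced representation is the one constructed in §4.

Conversely, let $\lambda\in\mathfrak n_0^+$ and let $\mathfrak m$ be any polarization at $\lambda$. By part (b), $\mathfrak p$ is a subalgebra. Put
$$\mathfrak j=(\mathfrak m\cap\ker\lambda)\oplus\operatorname{rad}Q_\lambda.$$
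Isotropy of $\mathfrak m$ and (4) give $[\mathfrak m,\mathfrak p]\subseteq\mathfrak j$. The definition of the radical gives $[\operatorname{rad}Q_\lambda,\mathfrak n_1]\subseteq\mathfrak j$. So $\mathfrak j$ is an ideal and $\mathfrak p/\mathfrak j$ is of Clifford type. For either grading of $S$, the pair $(\chi_\lambda,\gamma)$ descends to a consistent representation of this quotient.

Everything except the last sentence of the corollary now follows from the theorem. For that sentence, note that $\mathfrak c$ is determined by
$$\dim\mathfrak c_1=\operatorname{rank}Q_\lambda,\qquad\dim\mathfrak c_0=\dim\lambda(\mathfrak m).$$
The first number is constant on orbits. The second equals $1$ unless $\lambda=0$. Indeed, if $\lambda(\mathfrak m)=0$, then the normalizer of $\mathfrak m$ in $\mathfrak n_0$ is orthogonal to $\mathfrak m$, and so equals $\mathfrak m$. Nilpotency then forces $\mathfrak m=\mathfrak n_0$, so $\lambda=0$. ∎
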